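# The Decidability Frontier for Parameterized Verification Over Tree Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safety of finite-state processes that synchronize by rendez-vous along a tree is undecidable. Delpy, Muscholl and Sutre recover decidability by bounding either the depth or the number of phases. We determine exactly which restrictions of this kind work. We consider all *policies*, that is, constraints on the action sequence of a process that are closed under deleting an action and under repeating a downward one. We also introduce *$k$-layered* runs, which generalize both bounds and allow depth and phases to be unbounded at the same time. Safety over $k$-layered runs is decidable, and $\mathbf F_{\varepsilon_0}$-complete when $k$ is part of the input. A policy has a decidable safety problem if and only if its runs, after removing useless steps, are $k$-layered for some $k$. This condition can be tested in polynomial time.

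## 1 Introduction

Parameterized verification asks whether a protocol is correct for every number of participants. When the participants form a tree and talk to their neighbours by rendez-vous, a single branch can simulate a Turing machine [3]. Exact algorithms therefore have to restrict the runs that they explore, and the basic question is which restrictions suffice.

Delpy, Muscholl and Sutre [8] give two answers for trees of unbounded degree. With a bound on the depth, safety is $\mathbf F_{\varepsilon_0}$-complete. With a bound on the number of *phases*, in each of which a process talks only upwards or only downwards, it is 2EXPSPACE-complete. In both cases the bound is part of the input.

Their running example is a recursive web scraper, in which a list of URLs is a single message. Suppose instead that lists are sent item by item, and that a worker stores each item in a leaf of its own. To send its results, the worker must then alternate between its leaves and its parent an unbounded number of times. If the recursion depth is also unbounded, neither result applies. It turns out that this system can still be verified. So can the dual system, in which workers receive unbounded lists of jobs, and so can any mixture of the two kinds of workers. But if the same worker may receive a list of jobs and return a list of results, safety is undecidable (Example 4.2).

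In this paper we locate the frontier in general. Our first result is a new decidable restriction. Roughly, a run is *$k$-layered* if the dialogue of a process with its parent dies out within $k$ levels, below which each subtree either only supplies that dialogue or only consumes from it. Runs of depth $k$ and runs with $k$ phases are $k$-layered. We show that safety over layered runs is $\mathbf F_{\varepsilon_0}$-complete, just as under a depth bound (Theorem 3.8).

Our second result shows that no policy goes further. A policy specifies in which orders a process may use the various types of messages. We prove that safety under a policy is decidable exactly when the policy forces runs to be layered, and we give a polynomial-time test for this (Theorem 4.5).

*Related work.* The closest work is [8], from which we take the model and the $\mathbf F_{\varepsilon_0}$ lower bound. That bound rests on nested counter systems [7, 4]. For topologies of bounded degree, decidability is known under context bounds [5] and under bounded split-width [11]. Restrictions that count the children of a process, or follow an individual child, are not policies and lie outside our classification.

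Our upper bound uses backward reasoning for well-structured systems [1] and controlled bad sequences [12, 13, 4]. Counters that flow along a tree in a single direction appear in branching and alternating vector addition systems [9, 6]. Here the two directions are mutually recursive, and the data that flow are themselves trees. Our undecidability proof is related in spirit to that of Schmitz and Zetzsche [14] for pushdown vector addition systems with resets.

## 2 Definitions

A *parameterized communicating automaton* (PCA) $\mathcal A=(S,\Delta,s^{init})$ is a finite transition system with actions ${\uparrow}m$, ${\downarrow}m$ and $\tau$, where $m$ ranges over a finite set of messages. A *configuration* is a finite rooted tree of processes, labelled by states.

A step is either a $\tau$-transition of one process or an *event*. In an event, a non-root process $p$ takes a transition ${\uparrow}m$ while its parent takes a transition ${\downarrow}m$. This event lies on *channel* $p$. A *computation* is a finite sequence of steps. It is a *run* if all processes start in $s^{init}$, and it *covers* $s$ if the root ends in state $s$. Safety is the complement of coverability.

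The *view* of a process is the sequence of its ${\uparrow}$ and ${\downarrow}$ actions. A run is *reduced* if every nonempty view of a non-root process ends with an ${\uparrow}$ action. Any run can be reduced from the top down, by stopping each non-root process after its last remaining ${\uparrow}$ action. This replaces views by prefixes and does not affect the root.

For a process $p_0$, the *level* of a descendant $p$, and of channel $p$, is the distance from $p_0$ to $p$.

**Definition 2.1.** Let $k\ge2$. A *$k$-layering at* $p_0$ colours the events on the channels of levels $0,\dots,k$ with the colours $-<0<+$, so that:

- **(L1)** all events on channel $p_0$ have colour $0$;
- **(L2)** along each channel, colours never decrease;
- **(L3)** each channel of level $k$ is coloured entirely $-$ or entirely $+$;
- **(L4)** along the events of each process of level less than $k$, the colour changes fewer than $k$ times.

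A run is *$k$-layered* if it has a $k$-layering at every non-root process.

Intuitively, colour $0$ marks the dialogue with the parent, $-$ marks work that supplies it, and $+$ marks work that consumes from it. A run of depth at most $k$ is $k$-layered: use colour $0$ everywhere. A run with at most $k$ phases per process is $k$-layered: use colour $-$ everywhere except on channel $p_0$.

> **Layered-Coverability**
> **Input:** A PCA $\mathcal A$, a state $s$, and $k\ge2$ in unary.
> **Output:** Yes if some $k$-layered run covers $s$.

**Definition 2.2.** A *policy* over a finite set $T$ of *types* is a nonempty language $\Pi\subseteq\{{\uparrow}a,{\downarrow}a\mid a\in T\}^*$ such that:

- **(P1)** $\Pi$ is closed under deleting letters;
- **(P2)** if $u\,{\downarrow}a\,v\in\Pi$, then $u\,{\downarrow}a\,{\downarrow}a\,v\in\Pi$.

By (P1), doing less is always allowed. Condition (P2) is a form of the copycat property of parameterized systems [10]: a child may be shadowed by a clone. When each message has a type, a run *obeys* $\Pi$ if every view, with messages replaced by their types, belongs to $\Pi$.

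> **$\Pi$-Coverability**
> **Input:** A PCA $\mathcal A$, a type for each message, and a state $s$.
> **Output:** Yes if some run that obeys $\Pi$ covers $s$.

A phase bound is a policy with one type. The depth bound $d$ corresponds to the policy $\bigcup_{i=0}^{d}\{{\uparrow}i,{\downarrow}(i+1)\}^*$, with ${\uparrow}0$ and ${\downarrow}(d+1)$ omitted, once messages are tagged with a depth.

Every language closed under deletion is a finite union of products of *atoms* of the forms $\Gamma^*$ and $\{\varepsilon,\alpha\}$, where $\Gamma$ is a set of letters and $\alpha$ is a letter [2]. We call atoms of the first form *starred*. Policies are given by such a list of products. By (P2) we may assume that ${\downarrow}$ letters occur only in starred atoms. We also assume that every prefix of a listed product is listed.

Section 4.1 divides policies into *tame* and *wild* ones. Our results are as follows.

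| Problem | Result | Theorem |
|---|---|---|
| Layered-Coverability | $\mathbf F_{\varepsilon_0}$-complete | 3.8 |
| Layered-Coverability, $k$ fixed | in $\mathbf F_{\Omega_{2k+O(1)}}$ | 3.8 |
| $\Pi$-Coverability, tame $\Pi$ in the input | $\mathbf F_{\varepsilon_0}$-complete | 4.5 |
| $\Pi$-Coverability, any fixed wild $\Pi$ | undecidable | 4.5 |
| Is $\Pi$ tame? | polynomial time | 4.5 |

Here $\Omega_1=\omega$, $\Omega_{i+1}=\omega^{\Omega_i}$, and the $\mathbf F_\alpha$ are the fast-growing complexity classes [13].

## 3 Layered PCA

We show that if a state is covered by a $k$-layered run, then it is covered by one of computably bounded size. Throughout the section we fix $\mathcal A$, $s$ and $k$, and put $d=2k+1$. We also fix a number $N\ge d+2$, exponential in the input, that bounds the number of states of each automaton built in Sections 3.2 and 3.3.

### 3.1 Trees of bounded depth

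For labelled trees, write $\sigma\preceq\sigma'$ if $\sigma$ is obtained from $\sigma'$, up to isomorphism, by deleting proper subtrees. Let $|\sigma|$ be the number of nodes. A sequence $\sigma_0,\sigma_1,\dots$ is *bad* if $\sigma_i\not\preceq\sigma_j$ whenever $i<j$. By Higman's lemma, bad sequences of trees of bounded depth over finitely many labels are finite.

We use nondecreasing functions $g$ on the integers $x\ge N$, with $g(x)>x$, and write $g^i$ for the $i$-th iterate. Define $g^*(x)=g^\ell(x)$, where $\ell$ is the greatest length of a bad sequence of trees of depth at most $d$, over $x$ labels, with $|\sigma_i|\le g^i(x)$. This maximum exists by König's lemma, and $\ell\le g^*(x)$.

Let $E(x)=(x+1)^x$. A function is *admissible* if it is built from $E$ by composition and $*$, using a number of operations that does not depend on the input. Such functions are computable. The following estimate, proved in Appendix A, is needed only for the complexity bounds.

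**Lemma 3.1.** *If $g$ is admissible, then searching through all runs with at most $g(N)$ events can be done in $\mathbf F_{\varepsilon_0}$, and in $\mathbf F_{\Omega_{2k+O(1)}}$ for fixed $k$.*

The next lemma is the usual backward argument [1]. Its bound does not depend on the starting configuration.

**Lemma 3.2.** *Consider a PCA with at most $x$ states, a configuration $c$ of depth at most $d$, and a tree $\sigma$ with $|\sigma|\le x$. If some computation leads from $c$ to a configuration $\succeq\sigma$, then one does so in at most $E^*(x)$ steps, using a tree $c'\preceq c$ with at most $E^*(x)$ nodes.*

*Proof.* Take a shortest such computation $c_0\to\dots\to c_m$ and fix a copy of $\sigma$ in $c_m$. Let $\sigma_i$ be the restriction of $c_{m-i}$ to the nodes of this copy, the nodes that move in the last $i$ steps, and their ancestors. Then $|\sigma_i|\le x+(d+1)i\le E^i(x)$.

If $\sigma_i\preceq\sigma_j$ with $i<j$, the last $i$ steps can be performed from $c_{m-j}$, which gives a shorter computation. So $\sigma_0,\dots,\sigma_m$ is bad, and both $m$ and $|\sigma_m|$ are at most $E^*(x)$. ∎

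### 3.2 From layered runs to slabs

A *chart* consists of a tree, a path of the automaton for each node, and an assignment of each ${\downarrow}$ transition on that path to a child. The *word* of a node is the sequence of messages on its ${\uparrow}$ transitions. We require the word of each child to equal the sequence of messages assigned to it. The word of the root is unconstrained. It is called the word of the chart, and its letters count as events.

A chart with empty word can always be scheduled as a computation. Indeed, schedule the subtrees of the children recursively, and run each of them up to its next ${\uparrow}$ transition whenever the root needs that transition. A chart can also be *truncated* to any prefix of its word, by cutting paths from the top down.

Add to $\mathcal A$ a transition ${\uparrow}\mathsf{ok}$ from $s$ to a new sink, where $\mathsf{ok}$ is a new message. Then eliminate $\tau$-transitions as for finite automata. We build a PCA $\mathcal B$ that simulates the result, with messages $(m,\gamma_1,\dots,\gamma_k)$. Here $\gamma_j$ is the colour of the event in the layering in which its channel has level $j$. Put $\gamma_0=0$. The *$j$-colour* of an ${\uparrow}$ action is $\gamma_j$, and that of a ${\downarrow}$ action is $\gamma_{j+1}$. In its finite state, each process of $\mathcal B$ enforces that:

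- for each $j<k$, the $j$-colour of its actions changes fewer than $k$ times;
- each $\gamma_j$ is nondecreasing along its word;
- $\gamma_k$ is constant and different from $0$ along its word.

Paths of $\mathcal B$ always start in its initial state. Let $L$ be the set of words of charts of $\mathcal B$, and let $w_0$ be the one-letter word $(\mathsf{ok},-,\dots,-)$. Then

$$\text{some $k$-layered run covers } s\iff w_0\in L .$$

From right to left, the colours provide the layerings. From left to right, take the colours from the layerings, and use $-$ for those that refer to the root or to a nonexistent ancestor.

Below, all languages are nonempty prefix-closed subsets of $L$. For such a language $K$, let $K^-$ and $K^+$ consist of its words in which every letter has $\gamma_k=-$ and $\gamma_k=+$, respectively. Thus $K=K^-\cup K^+$.

A *slab over $K$* is a chart of $\mathcal B$ of depth at most $k$, except that the nodes of depth $k$ carry only a word from $K$. These nodes are called *stubs*. Let $\Psi(K)$ be the set of words of slabs over $K$. Then $\Psi(L)=L$ and $L=\bigcup_h\Psi^h(\{\varepsilon\})$. Hence

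$$\Psi(K)\subseteq K\quad\text{implies}\quad K=L. \tag{1}$$

A *$j$-slab* is the part of a slab rooted at a node of depth $j$. Its nodes keep the depths they have in the slab.

### 3.3 Cutting and gluing slabs

We use two *cuts*. In the *lower* cut, colour $-$ is *early* and colours $0,+$ are *late*. In the *upper* cut, colours $-,0$ are early and colour $+$ is late.

Fix a cut and a $j$-slab with $j<k$. A transition of a node $p$ of depth $i<k$ is early or late according to its $i$-colour. The two participants in an event agree on this, and on every channel the early events come first. The path of $p$ splits into at most $k$ maximal *blocks*, each entirely early or entirely late. The *profile* of $p$ records:

- the cut and the depth $i$;
- for each block, whether it is early, and its source and target states;
- the index $u(p)$ of the last block of $p$ with an early event on channel $p$;
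- the index $v(p)$ of the last block of its parent with an early event on channel $p$.

An index is $0$ if there is no such block, and $v=0$ at the root of the $j$-slab. The *signature* of the $j$-slab is its tree without the stubs, labelled by profiles.

A process can maintain its profile as it runs, provided that messages carry the block index of the parent. This gives a PCA $\mathcal B'$ whose states are the profiles.

Now let $\sigma$ be any tree labelled by profiles for one cut, with depths increasing by one along edges. A *replay on $\sigma$ over $K$* re-executes only the late blocks. Each node goes through its blocks in order, and may stop at any time. It jumps over early blocks. In a late block it follows late transitions of $\mathcal B$ from the source state, and it can leave the block only in the target state.

Transitions are matched as in a chart, and nodes of depth $k-1$ may use new stubs with words in $K^+$. For each node $p$ of $\sigma$ we require:

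> $(\dagger)$ Every event on channel $p$ occurs in a block of $p$ of index greater than $u(p)$, and in a block of its parent, if any, of index greater than $v(p)$.

Apart from the stubs, replays are the charts of a PCA $\mathcal R$ started in a configuration determined by $\sigma$. A state of $\mathcal R$ holds a profile, a block index and a state of $\mathcal B$. Jumps are $\tau$-transitions, and messages carry the block index of the parent.

The late events of a $j$-slab over $K$ form a replay on its signature over $K$. A replay on $\sigma$ is also a replay on any $\sigma'\succeq\sigma$, with the extra nodes idle.

**Lemma 3.3 (Gluing).** *Let $\rho$ be a $j$-slab and $\eta$ a replay on its signature. There is a $j$-slab whose root follows its path in $\eta$, with the jumped blocks filled in from $\rho$. It consists of:*

- *nodes whose paths are obtained in the same way;*
- *stubs of $\eta$;*
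- *proper subtrees of $\rho$, each truncated to a word whose letters are all early.*

*It has at most as many events as $\rho$ and $\eta$ together.*

*Proof.* Call the root *active*. Call another node of the signature active if its parent is active and its channel has an event in $\eta$. Give each active node its filled-in path. This is a path of $\mathcal B$, because consecutive blocks meet in the recorded states. Keep the stubs of $\eta$ below active nodes.

Let $p$ be a child in $\rho$ of an active node, and let $w$ be the early part of its word in $\rho$. If $p$ is active, then by $(\dagger)$ both $p$ and its parent perform all of $w$ before their first common event of $\eta$. So both see $w$ followed by the word of $p$ in $\eta$. Otherwise the parent exchanges only a prefix of $w$ with $p$, and we keep the subtree of $\rho$ at $p$, truncated to this prefix. ∎

We first apply gluing to the lower cut. For $W\subseteq L^+$, let $D(K,W)$ be the downward closure of the set of lower signatures of slabs over $K^-\cup W$. Let $\mathrm{Out}_W(\sigma)$ be the set of words of replays on $\sigma$ over $W$.

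**Lemma 3.4.** $\displaystyle \Psi(K^-\cup W)=\bigcup_{\sigma\in D(K,W)}\mathrm{Out}_W(\sigma)$.

*Proof.* All ${\uparrow}$ transitions of the root of a slab are late for the lower cut. So a slab has the same word as the replay formed by its late events. Conversely, gluing a replay over $W$ into a slab over $K^-\cup W$ gives a slab over $K^-\cup W$ with the word of the replay. ∎

For the upper cut, let $U(K)$ be the set of trees of upper profiles, rooted at any depth $j<k$, that have a replay over $K$ in which the root finishes all its blocks and takes no ${\uparrow}$ transition. This set is upward closed.

**Lemma 3.5.** *If $W\subseteq L^+$ and $U(K)\subseteq U(W)$, then $\Psi(K)\subseteq\Psi(K^-\cup W)$.*

*Proof.* We show the following by downward induction on $j$: if the word of a $j$-slab over $K$ is entirely early for the upper cut, then it is the word of a $j$-slab over $K^-\cup W$. The case $j=0$ is the lemma.

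For $j=k$, the word belongs to $K^-$. For $j<k$, the late events show that the upper signature belongs to $U(K)$, and hence to $U(W)$. Glue in a replay witnessing this. The root keeps its word, and the new stubs have words in $W$. The truncated subtrees have entirely early words, so the induction hypothesis lets us replace each of them. ∎

### 3.4 Upper bound for layered PCA

We first bound the suppliers, assuming that the consumers use only words from a finite set $W\subseteq L^+$. We then enlarge $W$ until Lemma 3.5 applies. Define

$$K_0=\{\varepsilon\},\quad K_{h+1}=\Psi(K_h^-\cup W),\qquad D_0=\emptyset,\quad D_{h+1}=D(K_h,W).$$

Both sequences are increasing. The language $L_W=\bigcup_hK_h$ satisfies $L_W=\Psi(L_W^-\cup W)$. By Lemma 3.4,

$$K_h=\bigcup_{\sigma\in D_h}\mathrm{Out}_W(\sigma)\qquad(h\ge1). \tag{2}$$

So all the languages $K_h$ are produced by a single system of bounded depth. Only its starting configuration depends on $h$, and Lemma 3.2 is insensitive to that. Put $f=E^*\circ E$.

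**Lemma 3.6.** *Let $x\ge\max(N,|W|)$.*

1. *If $w\in K_h$, $h\ge1$ and $|w|\le x$, then $w$ is the word of a replay over $W$ with at most $f(x)$ events, on some $\sigma\in D_h$ with $|\sigma|\le f(x)$.*
2. *If $\sigma\in D_{h+1}$ and $|\sigma|\le x$, then $\sigma$ lies below the lower signature of a slab over $K_h^-\cup W$ with at most $f(x)$ events.*
3. *If $\sigma\in U(L_W)$, then some $\sigma'\preceq\sigma$ with $|\sigma'|\le f(x)$ belongs to $U(L_W)$, witnessed by a replay with at most $f(x)$ events.*

*Proof.* In each case we build a computation of depth at most $d$, of a PCA with at most $E(x)$ states, and apply Lemma 3.2. Stubs over $W$ become processes that run the prefix tree of $W$.

(1) Take a replay given by (2) and add a new root that reads $w$. The target is the final state of the new root. The shortened computation uses a small part of the signature, and $D_h$ is downward closed.

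(2) Take a slab witnessing $\sigma\in D_{h+1}$, and let its non-stub nodes run $\mathcal B'$. Using equation (2), replace each stub with a nonempty word of $K_h^-$ by a replay on a member of $D_h$. Allow the root of this replay to send only letters with $\gamma_k=-$. The target is $\sigma$. In the shortened computation these replays start from the same configurations, so by equation (2) their words are still in $K_h^-$. Turn them back into stubs.

(3) Take a witnessing replay, and replace each nonempty stub by a replay on a member of $\bigcup_hD_h$. The target is the root having finished its blocks. After shortening, the former stubs produce words of $L_W$ by equation (2). These words are in $L_W^+$, because the parents take only late transitions. ∎

Put $g=f^3$ and $G=E\circ g^*\circ g$. These functions are admissible.

**Lemma 3.7.** *Let $w\in L_W$ and $x\ge\max(N,|W|,|w|)$. Then $w$ is the word of a chart with at most $G(x)$ events, in which leaves at any depth may be stubs with words in $W$.*

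*Proof.* The *height* of $\sigma\in\bigcup_hD_h$ is the least $h$ with $\sigma\in D_h$. Height is monotone for $\preceq$.

Suppose that $\sigma$ has height $h+1\ge2$ and $|\sigma|\le y$, where $y\ge x$. Apply Lemma 3.6(2) to $\sigma$, and then Lemma 3.6(1) to each nonempty stub word from $K_h^-$. This gives members of $D_h$ with at most $f^2(y)$ nodes. If they all belonged to $D_{h-1}$, the slab would be over $K_{h-1}^-\cup W$, and $\sigma$ would belong to $D_h$. So one of them has height exactly $h$.

By Lemma 3.6(1), we have $w\in\mathrm{Out}_W(\sigma_0)$ for some $\sigma_0\in\bigcup_h D_h$ with $|\sigma_0|\le f(x)$. Let $h$ be its height, so that $w\in K_h$. The previous paragraph yields $\sigma_0,\dots,\sigma_{h-1}$ with strictly decreasing heights and $|\sigma_i|\le g^{i+1}(x)$. This sequence is bad. Hence $h$ and $g^h(x)$ are at most $z=g^*(g(x))$.

By Lemma 3.6(1), Lemma 3.6(2) and gluing, a word of $K_{i+1}$ of length at most $y$ has a slab over $K_i^-\cup W$ with at most $f(y)+f^2(y)\le g(y)$ events. Starting from $w$, expand the words outside $W$ in this way for $h$ rounds. Each slab used has at most $z$ events, and hence at most $z$ nonempty stubs. The total number of events is at most $(z+1)^h\le E(z)$. ∎

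It remains to choose $W$. Start with $W_0=\{\varepsilon\}$ and put $x_i=g^i(N)$. We maintain $|W_i|\le x_i$.

Suppose that $U(L_{W_i})\not\subseteq U(W_i)$. Since $U(W_i)$ is upward closed, Lemma 3.6(3) gives a tree $\sigma_i\in U(L_{W_i})\setminus U(W_i)$ with $|\sigma_i|\le f(x_i)$, witnessed by a replay with at most $f(x_i)$ events. Obtain $W_{i+1}$ by adding to $W_i$ all prefixes of the stub words of this replay. Then

$$W_{i+1}\subseteq W_i\cup L_{W_i}^+,\qquad |W_{i+1}|\le x_{i+1},\qquad \sigma_i\in U(W_{i+1}).$$

For $i<j$ we have $\sigma_i\in U(W_j)$ and $\sigma_j\notin U(W_j)$. So the $\sigma_i$ form a bad sequence. The construction therefore stops at an index $\ell$ such that $\ell$ and $x_\ell$ are at most $z=g^*(g(N))$.

For $W=W_\ell$, Lemma 3.5 gives
$$\Psi(L_W)\subseteq\Psi(L_W^-\cup W)=L_W,$$
and so $L_W=L$ by (1).

If $w_0\in L$, Lemma 3.7 now gives a chart for $w_0$ with at most $G(z)$ events and with stubs in $W_\ell$. By the same lemma, each stub in $W_{i+1}\setminus W_i$ expands into a chart with at most $G(z)$ events and with stubs in $W_i$. After $\ell$ rounds only empty stubs remain. We obtain a chart of $\mathcal B$ for $w_0$ with at most $(G(z)+1)^{\ell+1}\le E(G(z))$ events. This bound is an admissible function of $N$, so Lemma 3.1 applies.

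For the lower bound, coverability over trees of depth at most $k$ is $\mathbf F_{\varepsilon_0}$-hard when $k$ is part of the input [8, Section 3]. Let each process guess its depth in $\{0,\dots,k\}$, and tag messages so that the guesses of communicating processes are consistent. Every reduced run then uses only depth at most $k$, and so is $k$-layered. Altogether we have proved:

**Theorem 3.8.** *Layered-Coverability is $\mathbf F_{\varepsilon_0}$-complete. For fixed $k$ it belongs to $\mathbf F_{\Omega_{2k+O(1)}}$.*

## 4 PCA under a policy

### 4.1 Tame and wild policies

Fix a policy $\Pi$. We look at the ways in which a process can move an unbounded number of tokens from one part of its view to another.

A *buffer* is a pair of types $(a,b)$ with ${\uparrow}a\,{\uparrow}b\in\Pi$. It stands for a set of leaves, each of which accepts a token with type $a$ and later returns it with type $b$. Its *sign* is $1$.

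A *connector* is a tuple $(a,b,c,\epsilon)\in T^3\times\{1,-1\}$. It stands for a single subtree that accepts tokens with type $a$, delivers tokens with type $b$, and finally reports with type $c$. If its sign $\epsilon$ is $1$, it accepts first. If its sign is $-1$, it delivers first and is repaid later.

A circuit builds a connector by putting buffers and connectors in series.

**Definition 4.1.** A *circuit* for $(a,b,c,\epsilon)$ over a set $\mathcal C$ of connectors consists of a listed product $\Theta_1\cdots\Theta_m$, positions $s_0,\dots,s_r$ of starred atoms, and *elements* $e_1,\dots,e_r$. Each $e_j$ is either a buffer $(a_j,b_j)$, with $\epsilon_j=1$, or a connector $(a_j,b_j,c_j,\epsilon_j)\in\mathcal C$. At least one element is a connector, and:

- **(C1)** ${\uparrow}a$ occurs in $\Theta_{s_0}$ and ${\uparrow}b$ in $\Theta_{s_r}$. For each $j$, ${\downarrow}a_j$ occurs in $\Theta_{s_{j-1}}$ and ${\downarrow}b_j$ in $\Theta_{s_j}$.
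- **(C2)** $\epsilon_j(s_j-s_{j-1})\ge0$ for all $j$, $\epsilon(s_r-s_0)\ge0$, and $\epsilon=\epsilon_j$ for some $j$.
- **(C3)** ${\uparrow}c$ occurs in $\Theta_m$. For each connector $e_j$, ${\downarrow}c_j$ occurs in some $\Theta_i$ with $i\ge\max(s_{j-1},s_j)$.

Let $\mathcal C_0$ be the set of all connectors, and let $\mathcal C_{n+1}$ be the set of those that have a circuit over $\mathcal C_n$. This sequence decreases, and it stabilizes after at most $2|T|^3$ steps. We call $\Pi$ *tame* if the limit is empty, and *wild* otherwise.

For a given connector and product, finding a circuit is a reachability problem on the starred positions. Two flags suffice: one for having used a connector, and one for having used an element of sign $\epsilon$. So tameness can be tested in polynomial time. By Theorem 4.5, it does not depend on the chosen list of products.

**Example 4.2.** Take the types $\mathtt{job},\mathtt{res},\mathtt{buf},\mathtt{ctl}$, and let $\mathit{Dw}$ be the set of all ${\downarrow}$ letters. The policy

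$$\{{\uparrow}\mathtt{buf}\}^*\ \cup\ \{{\uparrow}\mathtt{ctl}\}^*\mathit{Dw}^*\{{\downarrow}\mathtt{buf},{\uparrow}\mathtt{res}\}^*\ \cup\ \{{\uparrow}\mathtt{job},{\downarrow}\mathtt{buf}\}^*\mathit{Dw}^*\{{\uparrow}\mathtt{ctl}\}^*$$

allows storage leaves, workers that stream results, and workers that receive streams of jobs. It bounds neither depth nor phases, but it is tame. Indeed, no connector of $\mathcal C_1$ accepts or delivers with type $\mathtt{buf}$. A circuit over $\mathcal C_1$ must start in the last atom of the second product or end in the first atom of the third. In either case all its elements would have to be buffers. So $\mathcal C_2=\emptyset$.

In contrast, the policy

$$\{{\uparrow}\mathtt{buf}\}^*\ \cup\ \{{\uparrow}\mathtt{job},{\downarrow}\mathtt{buf}\}^*\{{\downarrow}\mathtt{buf},{\downarrow}\mathtt{job}\}^*\{{\downarrow}\mathtt{res},{\downarrow}\mathtt{buf}\}^*\{{\downarrow}\mathtt{buf},{\uparrow}\mathtt{res}\}^*$$

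is wild. The connector $(\mathtt{job},\mathtt{res},\mathtt{res},1)$ has a circuit with positions $1,2,3,4$, made of a buffer, the connector itself, and a buffer.

### 4.2 Lower bound for wild policies

Let $\mathcal C\neq\emptyset$ be the limit, and fix a circuit over $\mathcal C$ for each of its members. We reduce from the halting problem for a two-counter machine that starts in $(q_0,\mathbf 0)$ and can enter its halting state $q_f$ only with empty counters. Each worker in the tree will simulate one step of the machine.

**Schedules.** A circuit with $r$ elements has *stages* $0,\dots,r$, where stage $j$ has position $s_j$. We order the stages so that:

- positions never decrease;
- stage $j-1$ precedes stage $j$ iff $\epsilon_j=1$;
- stage $0$ precedes stage $r$ iff $\epsilon=1$.

The last two requirements could form a directed cycle only if $\epsilon_j=-\epsilon$ for all $j$, which (C2) excludes. By (C2) they are also compatible with the positions. So we can sort by position and break ties topologically.

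For each connector $e_j$, we insert the reception of its report at the position given by (C3), after the stages of that position. The schedule ends with a report to the parent.

**Messages.** A *socket* is an occurrence of an element $e_j$ in one of the fixed circuits. Each socket has its own messages $\mathsf{in}_i$ of type $a_j$ and $\mathsf{out}_i$ of type $b_j$, for the counters $i=1,2$. A connector socket also has messages $\mathsf{report}_q$ of type $c_j$, and a message $\mathsf{wake}$. The type of $\mathsf{wake}$ is $a_j$ if $\epsilon_j=1$, and $b_j$ otherwise.

**Processes.** Each process first chooses one of four roles. For the first three, it also chooses a socket, which determines the names of its ${\uparrow}$ messages.

- A *token*, at a buffer socket, performs ${\uparrow}\mathsf{in}_i\,{\uparrow}\mathsf{out}_i$ for some $i$.
- An *initial worker*, at a connector socket, performs ${\uparrow}\mathsf{wake}\,{\uparrow}\mathsf{report}_{q_0}$.
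- A *worker for a machine transition* $(q,\mathit{op},q')$, at a connector socket, follows the schedule of that connector's circuit as described below.
- A *main process* follows the schedule of one fixed circuit. It only wakes its connectors and receives $\mathsf{report}_{q_f}$ from each, and then it enters the target state.

In stage $j$, a worker for $(q,\mathit{op},q')$ performs any number of *rounds*. A round for counter $i$ is a *take* followed by a *give*:

- the take is ${\downarrow}\mathsf{out}_i$ at $e_j$, or ${\uparrow}\mathsf{in}_i$ if $j=0$;
- the give is ${\downarrow}\mathsf{in}_i$ at $e_{j+1}$, or ${\uparrow}\mathsf{out}_i$ if $j=r$.

The worker performs ${\uparrow}\mathsf{wake}$ at the start of the earlier of stages $0$ and $r$. For each connector $e_j$, it performs ${\downarrow}\mathsf{wake}$ at the start of the earlier of stages $j-1$ and $j$. It accepts only $\mathsf{report}_q$ from its connectors, and it sends $\mathsf{report}_{q'}$.

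The operation $\mathit{op}$ on counter $i$ modifies stages $0$ and $r$ as in the following table. An extra action may occur before, between or after the rounds.

| $\mathit{op}$ | Stage $0$ | Stage $r$ |
|---|---|---|
| increment | one extra take for $i$ | one extra give for $i$ |
| decrement | one extra give for $i$ | one extra take for $i$ |
| zero test | no round for $i$ | unchanged |

By (C1), (C3) and (P1), every run of this PCA obeys $\Pi$.

**Soundness.** For a worker, let $\mathbf{in},\mathbf{out}\in\mathbb N^2$ count its actions ${\uparrow}\mathsf{in}_i$ and ${\uparrow}\mathsf{out}_i$. We prove by induction on its subtree:

> If the worker has sent $\mathsf{report}_{q'}$, then $\mathbf{out}\le\mathbf v'\le\mathbf{in}$ for some reachable configuration $(q',\mathbf v')$ of the machine.

This is clear for initial workers. For a worker for $(q,\mathit{op},q')$, let $\mathbf x_j$ and $\mathbf y_j$ count its gives to $e_j$ and its takes from $e_j$. Then $\mathbf x_{j+1}=\mathbf y_j$ for $1\le j<r$.

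If $e_j$ is a buffer, then $\mathbf y_j\le\mathbf x_j$. If $e_j$ is a connector, only one child uses its socket, because $\mathsf{wake}$ is sent once and is the first ${\uparrow}$ action of every worker. This child has reported $q$. So $\mathbf y_j\le\mathbf v_j\le\mathbf x_j$ for some reachable $(q,\mathbf v_j)$. As there is at least one connector,

$$\mathbf y_r\le\mathbf v\le\mathbf x_1\quad\text{for some reachable }(q,\mathbf v).$$

Let $\mathbf 1_i$ be the $i$-th unit vector. There are three cases.

- For an increment, $\mathbf{in}=\mathbf x_1+\mathbf 1_i$ and $\mathbf{out}=\mathbf y_r+\mathbf 1_i$. Take $\mathbf v'=\mathbf v+\mathbf 1_i$.
- For a decrement, $\mathbf{in}=\mathbf x_1-\mathbf 1_i$ and $\mathbf{out}=\mathbf y_r-\mathbf 1_i$. Since $\mathbf v\ge\mathbf y_r\ge\mathbf 1_i$, we can take $\mathbf v'=\mathbf v-\mathbf 1_i$.
- For a zero test, $\mathbf{in}=\mathbf x_1$ and $\mathbf{out}=\mathbf y_r$. Since $\mathbf v(i)\le\mathbf x_1(i)=0$, we can take $\mathbf v'=\mathbf v$.

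If the target is covered, then some worker has reported $q_f$, so the machine halts.

**Completeness.** Let $(q',\mathbf v')$ be reachable. We claim that, at every connector socket, there is a chart whose word consists of $\mathsf{wake}$, then the two factors

$$\mathsf{in}_1^{\mathbf v'(1)}\mathsf{in}_2^{\mathbf v'(2)}\qquad\text{and}\qquad\mathsf{out}_1^{\mathbf v'(1)}\mathsf{out}_2^{\mathbf v'(2)}$$

in the order given by the sign, and then $\mathsf{report}_{q'}$.

We use induction on the run of the machine. An initial worker handles $(q_0,\mathbf 0)$. For a step $(q,\mathbf v)\to(q',\mathbf v')$, take a worker for this transition. Let it give exactly $\mathbf v$ to each element and take exactly $\mathbf v$ from each, treating counter 1 before counter 2 in every stage. Attach fresh tokens for the buffers, and the charts for $(q,\mathbf v)$ for the connectors. By the choice of the schedule, the words match on every channel. This proves the claim.

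If the machine halts, we attach the charts for $(q_f,\mathbf 0)$ to a main process and obtain a covering run. Hence:

**Lemma 4.3.** *If $\Pi$ is wild, then $\Pi$-Coverability is undecidable, even for PCA all of whose runs obey $\Pi$.*

### 4.3 Upper bound for tame policies

**Lemma 4.4.** *Let $\Pi$ be tame, with products of length at most $\mu$, where $\mu\ge1$. Put $\ell=2|T|^3+1$ and $k=2\mu\ell+1$. Every reduced run that obeys $\Pi$ is $k$-layered.*

*Proof.* Fix such a run and a non-root process $p_0$. Levels are measured from $p_0$. Factorize each nonempty view along the atoms of a listed product, so that the last factor is nonempty.

*Segments.* Let $p$ have level less than $\ell$. For every process on the path from $p_0$ to $p$, both included, mark the instants just before and just after each of its nonempty factors. These marks split the events of $p$ into at most $k$ *segments*, which we order by time.

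Each segment lies within one factor, and so has a position in the product. We call it *starred* if its atom is. A segment that is not starred consists of a single ${\uparrow}$ event. The marks for a child include those for its parent, so:

> $(\ddagger)$ All events that a segment of a child shares with the parent lie in one segment of the parent.

*The graph.* We form a directed graph on the starred segments, with three kinds of arcs:

- *tree arcs*, in both directions, between a segment of a parent and a segment of a child that share an event;
- *buffer arcs* $I\to I'$, where $I<I'$ belong to the same process and both contain an event with the same child;
- *deep arcs* $I\to I'$, where $I$ and $I'$ belong to the same process of level $\ell-1$ and both contain an event with the same child. Here $I$ and $I'$ may be in either order, or equal.

Consider a walk between two segments of $p$ that stays in the subtree of $p$. Between consecutive visits $I,I'$ to segments of $p$, it follows either a single arc or an *excursion* $I\to J_1\to\dots\to J_2\to I'$ into the subtree of one child. By $(\ddagger)$,

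$$I<I'\ \Rightarrow\ J_1<J_2,\qquad I>I'\ \Rightarrow\ J_1>J_2 . \tag{3}$$

By induction from level $\ell-1$ upwards, it follows that such a walk cannot end earlier than it starts unless it uses a deep arc.

*Claim.* Let $p$ have level $\ell-1-n$. Let $J$ and $J'$ be starred segments of $p$ that contain ${\uparrow}$ events of types $a$ and $b$, respectively. Let $c$ be the type of the last event of $p$. Suppose that a walk from $J$ to $J'$ in the subtree of $p$ uses a deep arc. Then $(a,b,c,\epsilon)\in\mathcal C_n$ for some $\epsilon$, where $\epsilon=1$ if $J<J'$ and $\epsilon=-1$ if $J>J'$.

For $n=0$ there is nothing to prove. Let $n>0$. An excursion without deep arcs has $I\le I'$, so we can delete it or replace it by a buffer arc. Let $J=I_0,\dots,I_r=J'$ be the remaining visits to $p$, and let $s_j$ be the position of $I_j$. We turn each move from $I_{j-1}$ to $I_j$ into an element $e_j$.

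- A buffer arc comes from two events with the same child. Their types form a buffer, by (P1) applied to the view of that child.
- An excursion gives a connector in $\mathcal C_{n-1}$. We apply the induction hypothesis to the types of the events on its first and last tree arcs. By (3), its sign is $1$ if $I_{j-1}<I_j$, and $-1$ if $I_{j-1}>I_j$.

At least one element is a connector, and (C1) holds by construction. Since the run is reduced, the last event of each child involved is shared with $p$, and the last event of $p$ is an ${\uparrow}$ event in its last factor. This gives (C3).

If $J\ne J'$, choose $\epsilon$ as the claim prescribes. Some move goes strictly in that direction, and its element has sign $\epsilon$. If $J=J'$, choose $\epsilon=\epsilon_1$. In both cases (C2) holds, which proves the claim.

*The colouring.* A *port* is a starred segment of $p_0$ that contains an ${\uparrow}$ event. Since $\mathcal C_{\ell-1}=\emptyset$, the claim shows that no walk from a port to a port uses a deep arc. We colour a starred segment:

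- $-$ if it is not reachable from a port;
- $0$ if it is reachable from a port and can reach a port;
- $+$ otherwise.

Colours never decrease along arcs. Give colour $0$ to the events on channel $p_0$. Give each event on a channel of level $1,\dots,\ell$ the colour of the parent's segment that contains it. This segment is starred, since the event is a ${\downarrow}$ action of the parent.

Buffer arcs ensure that colours never decrease along a channel. Deep arcs ensure that each channel of level $\ell$ has a single colour. This colour is not $0$, since otherwise a deep loop would lie on a walk between ports.

All events of a starred segment have the colour of that segment, because tree arcs go both ways and ports have colour $0$. Every other segment has just one event. So each process of level less than $\ell$ sees fewer than $k$ colour changes.

Finally, extend the colour of each channel of level $\ell$ to all channels below it. The result is a $k$-layering at $p_0$. ∎

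Suppose that all reduced runs obeying $\Pi$ are $k$-layered. Reducing a run preserves both obedience and the state of the root. So $\Pi$-Coverability for $\mathcal A$ amounts to Layered-Coverability for the product of $\mathcal A$ with a finite automaton for $\Pi$, and it is decidable by Theorem 3.8. Together with Lemmas 4.3 and 4.4, this closes a cycle of implications.

For tame $\Pi$, Lemma 4.4 makes this reduction polynomial. The depth policies are decidable, hence tame, and they give the matching lower bound [8]. We obtain our main result.

**Theorem 4.5.** *For every policy $\Pi$, the following are equivalent:*

1. *$\Pi$-Coverability is decidable.*
2. *There is a $k$ such that every reduced run that obeys $\Pi$ is $k$-layered.*
3. *$\Pi$ is tame.*

*These conditions can be tested in polynomial time. When a tame policy is part of the input, the coverability problem is $\mathbf F_{\varepsilon_0}$-complete.*

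## 5 Conclusion

Bounded depth and bounded phases are two instances of layering, and layering accounts for every policy with a decidable safety problem. In the worst case, this whole decidable region is no harder than a depth bound.

Two questions remain. The first is to characterize the tame policies that have elementary complexity, as phase bounds do. The second is to extend the classification to restrictions that count children or follow individual ones, so that it also covers bounded degree and bounded split-width.

## References

1. P. A. Abdulla, K. Čerāns, B. Jonsson, Y.-K. Tsay. General decidability theorems for infinite-state systems. LICS 1996.
2. P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson. Using forward reachability analysis for verification of lossy channel systems. *Formal Methods in System Design* 25(1), 2004.
3. K. R. Apt, D. Kozen. Limits for automatic verification of finite-state concurrent systems. *Information Processing Letters* 22(6), 1986.
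4. A. R. Balasubramanian, F. Schmidt. The complexity of nested reset counter systems. LICS 2026. arXiv:2605.14850.
5. B. Bollig, P. Gastin, J. Schubert. Parameterized verification of communicating automata under context bounds. RP 2014.
6. J.-B. Courtois, S. Schmitz. Alternating vector addition systems with states. MFCS 2014.
7. N. Decker, D. Thoma. On freeze LTL with ordered attributes. FoSSaCS 2016.
8. R. Delpy, A. Muscholl, G. Sutre. On parameterized verification over tree topologies. CONCUR 2026. arXiv:2606.27172.
9. S. Demri, M. Jurdziński, O. Lachish, R. Lazić. The covering and boundedness problems for branching vector addition systems. *Journal of Computer and System Sciences* 79(1), 2013.
10. J. Esparza. Keeping a crowd safe: on the complexity of parameterized verification. STACS 2014.
11. M. Fortin, P. Gastin. Verification of parameterized communicating automata via split-width. FoSSaCS 2016.
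12. S. Schmitz. Complexity bounds for ordinal-based termination. RP 2014. arXiv:1407.5896.
13. S. Schmitz. Complexity hierarchies beyond elementary. *ACM Transactions on Computation Theory* 8(1), 2016.
14. S. Schmitz, G. Zetzsche. Coverability is undecidable in one-dimensional pushdown vector addition systems with resets. RP 2019. arXiv:1906.07069.

## A Proof of Lemma 3.1

The first step is a coarse version of the analysis of nested multisets in [4]. We spell it out because our control functions are themselves fast-growing. For an ordinal $\alpha<\varepsilon_0$, let $\|\alpha\|$ be the number of symbols $\omega$ in its Cantor normal form, written without coefficients.

**From trees to ordinals.** A *shape* is a finite, possibly empty, disjoint sum $X=M(Y_1)+\dots+M(Y_m)$. Here the $Y_i$ are shapes, and $M(Y)$ is the set of finite multisets over $Y$, ordered by injective domination. Put $o(X)=\bigoplus_i\omega^{o(Y_i)}$, using the natural sum, and $\|X\|=\|o(X)\|$.

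The elements of a shape are trees. The trees of depth at most $d$ over $x$ labels form the shape $X_d$, where $X_0=x\cdot M(\emptyset)$ and $X_{i+1}=x\cdot M(X_i)$. We have $o(X_d)<\Omega_{d+1}$ and $\|X_d\|\le E(x)$.

For $t\in X$ we define a shape $X/t$ with
$$o(X/t)<o(X)\qquad\text{and}\qquad\|X/t\|\le|t|^2\,\|X\|.$$
We also define a map from $\{u\in X\mid t\not\preceq u\}$ to $X/t$ that preserves bad sequences and does not increase sizes. Only the summand containing $t$ changes, so assume that $X=M(Z_1+\dots+Z_r)$ with $Z_j=M(V_j)$.

Let $t_{j,1},t_{j,2},\dots$ be the members of $t$ in $Z_j$. If $t\not\preceq u$, then for some $j$, matching these members greedily into $u$ gets stuck at some $t_{j,i}$. The part of $u$ in $Z_j$ then consists of $i-1$ matched elements, and of elements that are not above $t_{j,i}$. The matched elements can be stored as one multiset over $i-1$ copies of $V_j$, and the others are mapped recursively. So we take

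$$X/t=\sum_{j,i}M\Big(\sum_{j'\ne j}Z_{j'}+Z_j/t_{j,i}+(i-1)\cdot V_j\Big).$$

The ordinal decreases because the ordinals below $\omega^{o(V_j)}$ are closed under natural sum, and include $o(V_j)$ and $o(Z_j/t_{j,i})$. By induction, the summand $(j,i)$ has norm at most $|t_{j,i}|(|t|+1)\|X\|$. These bounds add up to $(|t|^2-1)\|X\|$.

Now take a bad sequence of length $\ell$ as in the definition of $g^*(x)$. Start with $\beta_0=\Omega_{d+1}$ and $\beta_1=o(X_d)$, and apply the construction repeatedly. Since $E(y)\ge y^3$, we get

$$\beta_0>\beta_1>\dots>\beta_\ell,\qquad\|\beta_j\|\le(E\circ g)^j(x). \tag{4}$$

**Composition and star.** Say that $g$ has *rank* $c\ge2$ if, for every $x\ge N$, there are ordinals $\Omega_{d+c}>\alpha_0>\dots>\alpha_{m-1}$ with $\|\alpha_i\|\le E^{i+c}(x)$ and $g(x)\le E^m(x)$. The function $E$ has rank 2, and rank $c$ implies rank $c+1$.

Suppose that $g_0,\dots,g_{\ell-1}$ have rank $c$, and put $y_0=x$ and $y_{j+1}=g_j(y_j)$. Suppose also that $\Omega_{d+c}>\beta_0>\dots>\beta_{\ell-1}$ with $\|\beta_j\|\le y_j$.

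Put $x_0=x$. For each $j$, take the sequence for $g_j$ at $x_j$, say of length $m_j$, and put $x_{j+1}=E^{m_j}(x_j)$. Then $y_j\le x_j$ for all $j$. Replace each term $\alpha$ of the $j$-th sequence by $\Omega_{d+c}\cdot\beta_j+\alpha$, and concatenate the sequences.

The result descends below $\Omega_{d+c+1}$. Its $i$-th term has norm at most $z^2+z\le E(z)$, where $z=E^{i+c}(x)$. Its length $m$ satisfies $y_\ell\le E^m(x)$.

With $\beta_0=1$ and $\beta_1=0$, this shows that composition raises the rank by at most one. With the ordinals (4) and $g_j=E\circ g$, it shows that $*$ raises the rank by at most two. So every admissible function has a rank $c$ that does not depend on the input.

**The final bound.** Let $F_{E,\alpha}$ be the fast-growing hierarchy with base function $E$. The length function theorem for ordinals [12] gives the following. If a descending sequence below $\Omega_{e+1}$ has length $m$, and its $i$-th term has norm at most $E^i(y)$, then $E^m(y)\le F_{E,\Omega_e}(y)$. Hence

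$$g(N)\le F_{E,\Omega_{d+c-1}}(E^c(N))\le F_{E,\varepsilon_0}(E^c(N)).$$

The argument $E^c(N)$ is elementary in the input. The classes $\mathbf F_\alpha$ with $\alpha\ge\omega$ are unchanged by an elementary base function, by nondeterminism, and by elementary overhead [13, Section 4]. It therefore suffices to guess a chart within this bound and check it. ∎
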